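\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\se}{\mathsf e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\def\d{\partial}
\def\un{{1\!\! 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Finite deformations of the Dubrovin-Zhang brackets]{On finite Givental deformations of the Dubrovin-Zhang brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buryak, Posthuma, and Shadrin computed the infinitesimal Givental deformation of the first bracket of a Dubrovin-Zhang hierarchy. We integrate their formula to the Givental group and extend it to all polynomial brackets, local or not, of an arbitrary partial cohomological field theory. Neither semi-simplicity nor homogeneity is assumed. Every bracket is determined by an infinitesimally symplectic operator, on which the group acts by conjugation.

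This operator gives a quadratic constraint on the potential, and conversely every such constraint produces a bracket. For the theories that satisfy a weak form of the Virasoro constraint $L_1$, we obtain all brackets in this way. We also construct a homogeneous partial theory whose second bracket is not polynomial.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The hierarchy that Dubrovin and Zhang~\cite{DZ} attach to a Frobenius manifold is the image of a dispersionless hierarchy under a singular change of variables, the quasi-Miura transformation. A Poisson bracket of the dispersionless hierarchy may or may not stay polynomial under this change. For the first bracket of a semi-simple cohomological field theory (CohFT), polynomiality was proved in~\cite{BPS1} by means of a twelve-line formula for its infinitesimal deformation under the Givental group. In~\cite{BPS2} that formula was derived from the deformation of the quasi-Miura transformation. The derivation is specific to the first bracket, since it uses that the deformation of $\d_x$ in genus~$0$ vanishes.

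More is known by now. The first bracket is polynomial for all CohFTs, and even for partial ones~\cite{BS,BLS,BSS}. The second bracket is polynomial in the homogeneous semi-simple case~\cite{LWZ2}, where it is given by the formula proposed in~\cite{BRS}, see~\cite{BR}. That formula was confirmed in~\cite{CMS} for certain non-semi-simple partial CohFTs, the lifts of semi-simple ones. The bi-Hamiltonian hierarchies of rank one CohFTs were determined in~\cite{BXY}.

In this paper we consider all brackets of an arbitrary partial CohFT at once. By a bracket we mean a skew-adjoint pseudo-differential operator of the standard degree that has polynomial coefficients and is preserved by the flows. We show that it is determined by its \emph{type}, an infinitesimally symplectic operator $\ell$ on Givental's space (Theorem~\ref{thm:type}). The first bracket has type $z^{-1}$. Our first main result (Theorem~\ref{thm:def}) is that a finite element $R$ of the Givental group acts on every bracket $P$ by
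\[
P\mapsto \sL(\tilde w)\circ P\circ \sL(\tilde w)^*,\qquad \ell\mapsto R\,\ell\,R^{-1},
\]
where $\sL(\tilde w)$ is the linearization of an explicit non-local Miura transformation. The formula of~\cite{BPS1,BPS2} is the derivative of this one at $R=1$ for $\ell=z^{-1}$.

It remains to say which types occur. Let $\fp$ be the space of types. Let $\fs$ be the space of those $\ell$ whose quantization annihilates the partition function up to a differential polynomial. Our second main result (Theorem~\ref{thm:noether}) is that
\[
[z^{-1},\fs]\subseteq\fp\subseteq\fs
\]
for every partial CohFT, and that $\fp=[z^{-1},\fs]$ as soon as a weak form of the Virasoro constraint $L_1$ holds. This classifies the brackets without any use of semi-simplicity.

One would like to have simply $\fp=\fs$. For partial CohFTs this is false, and even the second bracket of a homogeneous theory can fail to be polynomial (Theorem~\ref{thm:counter}). We do not decide whether $\fp=\fs$ holds for all genuine CohFTs, and without the Virasoro hypothesis we prove only the two inclusions.

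Several ideas below are borrowed. The tau-cover comes from~\cite{DZ}, weakly non-local operators from~\cite{MN}, and the use of invariant pseudo-differential operators from~\cite{MSS}. Master symmetries are a classical source of brackets, see e.g.~\cite{ZM}. In the semi-simple case, the Virasoro symmetries are constructed from a bi-Hamiltonian structure in~\cite{LWZ1}. That the Hamiltonians determine a bracket is used in~\cite{BPS1,HS}.

\subsection{Organization of the paper}
Section~2 sets up the variational calculus on the tau-cover and recalls the Givental group. In Section~3 we construct the type of a bracket. Section~4 contains the deformation formula, and Section~5 the correspondence between brackets and constraints. In Section~6 we treat the orbits of Frobenius algebras and give the counterexample.

\section{Basic concepts}

Let $V$ be a complex vector space with an inner product, an orthonormal basis $e_1,\dots,e_N$, and a vector $\un=\sum\un^\alpha e_\alpha$. An index $\un$ denotes contraction with this vector. Latin indices stand for pairs $a=(\alpha,p)$, $p\geq0$, and we put $|a|=p$.

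\subsection{Partial cohomological field theories}
A \emph{theory} is a partial CohFT with flat unit $\un$~\cite{LRZ}. That is, it satisfies all axioms of a CohFT except possibly the gluing axiom at a non-separating node. We write $\cF=\sum_g\hbar^g\cF_g(t)$ for its potential, $\d_a=\d/\d t^a$, and $q^{\alpha,p}=t^{\alpha,p}-\delta_{p,1}\un^\alpha$.

We use two gradings. The variables $f_a$ and $F$ and the symbol $\d$ are introduced below.
\[
\begin{array}{c|cccccc}
&\hbar&w_{\alpha,k}&q^a&f_a&F&\d\\ \hline
\text{degree}&-2&k&-1&-1&-2&1\\
\text{weight}&3&1-k&1-|a|&|a|+2&3&-1
\end{array}
\]
The variable $t^a$ has the same weight as $q^a$. To have degree $d$ means to be an eigenvector of the corresponding Euler derivation. By the dilaton equation, $\d_a\cF$ has degree $-1$. Since $\dim\overline{\mathcal M}_{g,n}=3g-3+n$, all monomials of $\cF$ have weight at least $3$.

Let $\cA$ be the ring of sums $\sum_{n\geq n_0}g_n$, where $g_n\in\C[\hbar,w_{\alpha,k}]$ has weight~$n$. Its elements of a fixed degree are the usual differential polynomials, with coefficients in $\C[[w_{1,0},\dots,w_{N,0}]]$. We write $w_\alpha=w_{\alpha,0}$ and $\d w_{\alpha,k}=w_{\alpha,k+1}$. Evaluation on the topological solution is defined by $\ev(w_{\alpha,k})=\d_{\un,0}^{k+1}\d_{\alpha,0}\cF$.

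The following result is our starting point. It is proved in~\cite{BPS1} in the semi-simple case and in~\cite{BS,BLS,BSS} in general.

\begin{theorem}\label{thm:known}
For every theory there are $\Omega_{ab}\in\cA$ of degree $0$ with $\ev\Omega_{ab}=\d_a\d_b\cF$. Let $L$ be the linearization of the quasi-Miura transformation. Then the Poisson operator $A=L\d L^*=\d+O(\hbar)$ has degree $1$ and coefficients in $\cA$.
\end{theorem}

The flows of the hierarchy are the commuting derivations $X_aw_{\alpha,k}=\d^{k+1}\Omega_{\alpha,0;a}$. They satisfy $\ev\circ X_a=\d_a\circ\ev$. With $h_a=\Omega_{\un,0;a}$ we have
\begin{equation}\label{eq:ham}
A\,\frac{\delta h_{\alpha,p+1}}{\delta w}=X_{\alpha,p}w,\qquad A\,\frac{\delta h_{\alpha,0}}{\delta w}=0 .
\end{equation}

Let $\hA\supset\cA$ be the completion of $\C[\hbar,w_{\alpha,k}]$ at the point $\hbar=0$, $w_{\alpha,k}=\delta_{k,1}\un^\alpha$.

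\begin{lemma}\label{lem:coord}
The map $\ev$ is injective on $\hA$, and there are $\tau^a\in\hA$ with $\ev\tau^a=q^a$. Together with $\hbar$ they form a system of formal coordinates, in which $X_a=\d/\d\tau^a$. The element $\tau^a$ has degree $-1$ and weight at least $1-|a|$, and $\Omega_{ab}$ has weight at least $|a|+|b|+1$.
\end{lemma}

\begin{proof}
By the string equation, $\ev w_{\alpha,k}$ is equal to $\delta_{k,1}\un^\alpha+t^{\alpha,k}+\mathrm{const}\cdot\hbar$ plus terms of higher order in $(t,\hbar)$. All its terms have weight at least $1-k$, so there are finitely many of each order. Hence $\ev$ is a formal change of variables. Its inverse is found by iteration, so it does not lower the weight either.
\end{proof}

\subsection{The tau-cover}
Let $\cB$ be the ring of sums $\sum_{n\geq n_0}g_n$, where $g_n$ has weight $n$ and is a power series in the $t^a$, $|a|\geq1$, with coefficients in $\C[\hbar,w_{\alpha,k},f_a,F,t^{\alpha,0}]$. Let $\cB_0$ be the subring of elements that do not depend on $F$. We put $\ev F=\cF$ and $\ev f_a=\d_a\cF$. All derivations are $\C[\hbar]$-linear and act on the infinite sums termwise.

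Extend $X_a$ to $\cB$ by $X_aF=f_a$, $X_af_b=\Omega_{ab}$, $X_at^b=0$, and define
\[
D_a=\frac{\d}{\d t^a}+X_a,\qquad Y^a=\frac{\d}{\d f_a}+q^a\frac{\d}{\d F},\qquad \d=D_{\un,0}.
\]
These derivations have degree $1$, and each of them commutes with all $D_b$. We have $[Y^a,X_b]=\delta^a_b\,\d/\d F$ and $\ev\circ D_a=\d_a\circ\ev$. By Lemma~\ref{lem:coord}, $X_a$ and $D_a$ raise the weight by at least $|a|-1$. Note that a derivation that kills $t$ and commutes with all $D_a$ is determined by its value on $F$.

\subsection{The variational calculus}
Let $\Psi$ be the ring of operators $\sum_jg_j\d^j$, $g_j\in\cB$, of weight bounded below, such that $j$ is bounded above in each weight and at each monomial in the $t^a$, $|a|\geq1$. For $U\in\Psi$ we denote by $U^*$ its adjoint, by $U_-$ its part with $j<0$, and by $\res U$ the coefficient of $\d^{-1}$. A derivation that commutes with $\d$ acts on $\Psi$ coefficientwise.

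The linearization of $g\in\cB$ is the row $\sL(g)\in\Psi^N$. It is defined by the Leibniz rule and the formulas
\[
\sL(t^a)=0,\quad \sL(w_{\alpha,k})_\beta=\delta_{\alpha\beta}\d^k,\quad \sL(f_a)=\d^{-1}\sL(h_a),\quad \sL(F)=\d^{-2}\sL(w_\un).
\]
Thus $\sL(\d g)=\d\circ\sL(g)$. A \emph{bracket} is a skew-adjoint $N\times N$ matrix $P$ over $\Psi$, of degree $1$ and with coefficients in $\cA$, such that
\begin{equation}\label{eq:inv}
X_a(P)=\sL(X_aw)\,P+P\,\sL(X_aw)^*\qquad\text{for all }a.
\end{equation}
It is \emph{local} if $P_-=0$. A polynomial Poisson operator of degree $1$ for which the flows are Hamiltonian is a bracket; an example is $A$. We do not impose the Jacobi identity, which will turn out to be automatic for local brackets. A monomial $\hbar^gw_{\alpha_1,k_1}\cdots w_{\alpha_n,k_n}\d^j$ of degree $1$ has weight $g+n-1$, so every bracket has weight at least $-1$.

We need a description of brackets that does not refer to the variables~$w$. A \emph{pairing} is a map $\Pi\colon\cB\times\cB\to\Psi$ that is a derivation in the first argument and satisfies
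\[
\Pi(g_1,g_2)^*=-\Pi(g_2,g_1),\quad \Pi(t^a,g_2)=0,\quad \Pi(\d g_1,g_2)=\d\circ\Pi(g_1,g_2).
\]
It has degree $1$ if $\deg\Pi(g_1,g_2)=\deg g_1+\deg g_2+1$. If a derivation $\xi$ commutes with $\d$ and all $\xi t^a$ are constants, then
\[
(\cL_\xi\Pi)(g_1,g_2)=\xi\bigl(\Pi(g_1,g_2)\bigr)-\Pi(\xi g_1,g_2)-\Pi(g_1,\xi g_2)
\]
is again a pairing, and $[\cL_{\xi_1},\cL_{\xi_2}]=\cL_{[\xi_1,\xi_2]}$.

\begin{lemma}\label{lem:pairing}
The formula $\Pi(g_1,g_2)=\sL(g_1)P\,\sL(g_2)^*$ is a bijection between skew-adjoint matrices $P$ over $\Psi$ and pairings. The brackets correspond to the pairings of degree $1$ that are killed by all $\cL_{D_a}$, $\cL_{X_a}$, and $\cL_{Y^a}$.
\end{lemma}

\begin{proof}
A pairing with $\Pi(w,w)=0$ vanishes on $\cA\times\cA$. It then vanishes identically, because $\d f_a$ and $\d^2F$ lie in $\cA$ and $\d$ is invertible in $\Psi$. This proves the first claim. It also shows that it suffices to check $\cL_\xi\Pi=0$ on $(w,w)$. For $\xi=X_a$ this is Equation~\eqref{eq:inv}. For $\xi=D_a-X_a$, $Y^a$, and $[Y^a,X_a]$ it says that $P$ does not depend on $t$, $f$, and $F$.
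\end{proof}

\subsection{The Givental group}
Let $\cH=V((z))$ with the symplectic form $\mathrm{Res}\,\langle u_1(-z),u_2(z)\rangle dz$, and let $\cH_-=z^{-1}V[z^{-1}]$. The vectors $\se_{\alpha,p}=e_\alpha z^p$ and $\se^{\alpha,p}=(-1)^pe_\alpha z^{-1-p}$ form a Darboux basis. To a vector $u=\sum(u^a\se_a+u_a\se^a)$ we assign
\[
\sigma(u)=\sum_a(u^aX_a+u_aY^a),\qquad \langle u\rangle=\sigma(u)F=\sum_a(u^af_a+u_aq^a).
\]

Let $\fsp$ be the Lie algebra of infinitesimally symplectic operators $\ell=\sum_{k\geq k_0}\ell_{(k)}$ on $\cH$, where $\ell_{(k)}(Vz^n)\subseteq Vz^{n+k}$ for all $n$. They need not commute with $z$. Each $\ell$ defines the symmetric tensor $\sum_a(\ell\se^a\otimes\se_a-\ell\se_a\otimes\se^a)$ and the quadratic form
\[
Q_\ell(q,f)=\frac12\sum_a\bigl(\langle\ell\se^a\rangle f_a-\langle\ell\se_a\rangle q^a\bigr)\in\cB_0 .
\]
It satisfies
\begin{equation}\label{eq:Q}
\langle\ell u\rangle=\sum_a\Bigl(u_a\frac{\d Q_\ell}{\d f_a}-u^a\frac{\d Q_\ell}{\d q^a}\Bigr).
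\end{equation}

The Givental group consists of the operators $R=\exp r$, where $r=\sum_{k\geq1}r_kz^k\in\fsp$ and $r_k\in\mathrm{End}(V)$. It acts on CohFTs by a sum over stable graphs~\cite{Giv,PPZ}. Keeping only the trees, we get its action on partial CohFTs, cf.~\cite{ABLR}. Put $\gamma=\hbar$ for the first action and $\gamma=0$ for the second; everything below applies to both. Up to an additive constant, the potential of the theory $e^{\epsilon r}.c$ is $\ev F_\epsilon$, where $F_\epsilon\in\cB$ solves
\begin{equation}\label{eq:flow}
\frac{dF_\epsilon}{d\epsilon}=Q_r(q,DF_\epsilon)+\frac\gamma2\sum_{a,b}\frac{\d^2Q_r}{\d f_a\d f_b}D_aD_bF_\epsilon,\qquad F_\epsilon|_{\epsilon=0}=F.
\end{equation}
(The sign of $r$ is opposite to that in~\cite{BPS2}.) The right hand side raises the weight, so there is a unique solution, and it is polynomial in $\epsilon$ in each weight. The difference $F_\epsilon-F$ lies in $\cB_0$ and has degree $-2$ and weight at least $4$.

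\section{The type of a bracket}

\subsection{Non-local terms}
For $\ell\in\fsp$ and $g_1,g_2\in\cB$ we define
\[
T_\ell(g_1,g_2)=\sum_a\Bigl(\sigma(\ell\se^a)(g_1)\,\d^{-1}\circ X_a(g_2)-\sigma(\ell\se_a)(g_1)\,\d^{-1}\circ Y^a(g_2)\Bigr).
\]

\begin{theorem}\label{thm:type}
Let $P$ be a bracket and $\Pi$ its pairing. There is a unique $\ell\in\fsp$, called the type of $P$, such that
\begin{equation}\label{eq:type}
\Pi(g_1,g_2)_-=T_\ell(g_1,g_2)\qquad\text{for all }g_1,g_2\in\cB_0 .
\end{equation}
A bracket is determined by its type. It is local if and only if $\ell\cH_-\subseteq\cH_-$, and in that case
\begin{equation}\label{eq:rec}
P\,\frac{\delta h_a}{\delta w}=\sigma(\ell\se_a)w .
\end{equation}
The type of $A$ is $z^{-1}$.
\end{theorem}

We need the following lemma, cf.~\cite{BPS1,HS}.

\begin{lemma}\label{lem:complete}
Let $B_\alpha=\sum_{k\geq0}B_{\alpha,k}\d^k$ have coefficients in $\hA$ and finite order at each power of $\hbar$. If $\sum_\alpha B_\alpha(\delta h_a/\delta w_\alpha)=0$ for all $a$, then all $B_\alpha$ vanish.
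\end{lemma}

\begin{proof}
It suffices to prove this modulo $\hbar$. Since $h_{\beta,0}=w_\beta$, we have $B_{\beta,0}=0$. Then Equation~\eqref{eq:ham} gives $\sum_{\alpha,k\geq1}B_{\alpha,k}X_aw_{\alpha,k-1}\equiv0$ for all $a$. By Lemma~\ref{lem:coord}, the form $\sum B_{\alpha,k}\,dw_{\alpha,k-1}$ vanishes modulo $\hbar$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Let $M$ be a linear combination of $\Pi_-$ and maps of the form $T_\ell$. It is a derivation in each argument, it kills $t$, it has degree~$1$, and $M(g_1,g_2)^*=-M(g_2,g_1)$. Moreover,
\begin{gather}
M(\d g_1,g_2)=(\d\circ M(g_1,g_2))_-,\quad M(g_1,\d g_2)=-(M(g_1,g_2)\circ\d)_-,\label{eq:M1}\\
D_a\bigl(M(g_1,g_2)\bigr)=M(D_ag_1,g_2)+M(g_1,D_ag_2).\label{eq:M2}
\end{gather}
We start with $M=\Pi_-$ and reduce it to zero in three steps. Note that $\Pi$ lowers the total weight by at most $3$. The same will hold for all terms that we subtract.

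\emph{Step 1.} The restriction of $M$ to $\cA\times\cA$ extends by continuity to $\hA\times\hA$, one coefficient of $\d^{-j}$ at a time. By Lemma~\ref{lem:coord},
\[
M(g_1,g_2)=\sum_{a,b}X_a(g_1)\,M(\tau^a,\tau^b)\circ X_b(g_2).
\]
Since $X_c\tau^a$ is constant, Equation~\eqref{eq:M2} shows that $M(\tau^a,\tau^b)$ has coefficients in $\C[[\hbar]]$. Equation~\eqref{eq:M1} then gives $M(\tau^a,\tau^b)=c^{ab}\d^{-1}$. The $c^{ab}$ are symmetric and have degree $0$, so they are numbers. We subtract $\sum c^{ab}X_a(g_1)\d^{-1}\circ X_b(g_2)$ from $M$. Now $M$ vanishes on $\cA\times\cA$.

\emph{Step 2.} Let $g\in\cA$. As $\d f_b\in\cA$, Equation~\eqref{eq:M1} gives $M(g,f_b)=\xi_b(g)\d^{-1}$, where $\xi_b$ is a derivation of $\cA$ of degree $1$. By Equation~\eqref{eq:M2} it commutes with the flows. Hence $\xi_b=\sum_ac^a_bX_a$, where $c^a_b=\xi_b(\tau^a)\in\C$. Comparing weights, we see that $c^a_b=0$ unless $|a|\geq|b|-1$. We subtract
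\[
\sum_{a,b} c^a_b\bigl(X_a(g_1)\d^{-1}\circ Y^b(g_2)+Y^b(g_1)\d^{-1}\circ X_a(g_2)\bigr).
\]
Now $M$ vanishes on $\cA\times\cB_0$.

\emph{Step 3.} The two equations~\eqref{eq:M1} give $M(f_a,f_b)=c_{ab}\d^{-1}$ with $c_{ab}\in\cA$ and $\d c_{ab}=0$. Again the $c_{ab}$ are symmetric numbers. For weight reasons they vanish unless $|a|=|b|=0$. After we subtract $\sum c_{ab}Y^a(g_1)\d^{-1}\circ Y^b(g_2)$, the map $M$ vanishes on $\cB_0\times\cB_0$.

This proves Equation~\eqref{eq:type} for the operator $\ell$ with
\[
Q_\ell=\frac12\sum c^{ab}f_af_b+\sum c^a_bf_aq^b+\frac12\sum c_{ab}q^aq^b .
\]
The same three steps recover any $\ell$ from $T_\ell$, which gives uniqueness. By Step~1, $P_-=0$ if and only if all $c^{ab}$ vanish, that is, if and only if $\ell\cH_-\subseteq\cH_-$. In that case the negative part of $\Pi(w,f_a)=-P\,\sL(h_a)^*\d^{-1}$ is $-P(\delta h_a/\delta w)\,\d^{-1}$, and we get Equation~\eqref{eq:rec}. In particular, a bracket of type $0$ vanishes by Lemma~\ref{lem:complete}.

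For $P=A$ we have $c^{ab}=0$, and the $c^a_b$ are given by Equation~\eqref{eq:ham}. The number $c_{\alpha,0;\beta,0}$ is the constant term of $-\res(\d^{-1}A_{\alpha\beta}\d^{-1})$, which is $-\delta_{\alpha\beta}$. So
\begin{equation}\label{eq:string}
Q_\ell=-\sum_{\alpha,p}q^{\alpha,p+1}f_{\alpha,p}-\frac12\sum_\alpha(q^{\alpha,0})^2=Q_{z^{-1}},
\end{equation}
as claimed.
\end{proof}

\subsection{Local brackets}

\begin{corollary}\label{cor:local}
All local brackets of a theory are Poisson operators, and any two of them are compatible. A local bracket $P$ is the quasi-Miura transform $LP^{[0]}L^*$ of its dispersionless limit $P^{[0]}$.
\end{corollary}

\begin{proof}
Contract the Schouten bracket $[P_1,P_2]$ with $\delta h_a/\delta w$. Up to sign, the result is the Lie derivative of $P_2$ along $P_1(\delta h_a/\delta w)$, plus the same term with $P_1$ and $P_2$ interchanged. Both vanish by Equations~\eqref{eq:inv} and~\eqref{eq:rec}. Lemma~\ref{lem:complete}, applied to one argument of this local trivector, gives $[P_1,P_2]=0$.

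Let $v$ denote the dispersionless variables. The densities $h_a(w)$ and $h_a^{[0]}(v)$ differ by a total derivative, so $L^*(\delta h_a/\delta w)=\delta h_a^{[0]}/\delta v$. Also $L(X_av)=X_aw$. Therefore $LP^{[0]}L^*$ satisfies Equation~\eqref{eq:rec} as well, and it equals $P$ by Lemma~\ref{lem:complete}.
\end{proof}

Thus the local brackets correspond exactly to those invariant Poisson operators of hydrodynamic type of the principal hierarchy whose quasi-Miura transforms are polynomial.

\section{The deformation formula}

Fix a theory $c$ and an element $R=\exp r$ of the Givental group. Let $\tilde F$ be the solution of Equation~\eqref{eq:flow} at $\epsilon=1$. We put $\tilde f_a=D_a\tilde F$ and $\tilde w_{\alpha,k}=\d^{k+1}\tilde f_{\alpha,0}$.

\begin{theorem}\label{thm:def}
For every bracket $P$ of $c$, the coefficients of
\begin{equation}\label{eq:def}
\tilde P=\sL(\tilde w)\circ P\circ\sL(\tilde w)^*
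\end{equation}
are differential polynomials in $\tilde w$. The map $P\mapsto\tilde P$ is a bijection from the brackets of $c$ to the brackets of $R.c$. If $P$ has type $\ell$, then $\tilde P$ has type $R\ell R^{-1}$.

In particular, $\tilde P$ is local if and only if $R\ell R^{-1}$ preserves $\cH_-$, and $\tilde A$ is the first Dubrovin-Zhang bracket of $R.c$.
\end{theorem}

The reason behind this theorem is that $c$ and $R.c$ have the same tau-cover, together with the same space of derivations $\sigma(u)$.

\subsection{Deformation of the tau-cover}
We mark by a tilde the derivations and the two-point functions of $R.c$.

\begin{lemma}\label{lem:iso}
The substitution $\iota\colon(t,F,f,w)\mapsto(t,\tilde F,\tilde f,\tilde w)$ is a degree preserving automorphism of $\cB$ and of $\cB_0$. We have
\[
\iota\circ\tilde D_a=D_a\circ\iota,\qquad \iota\circ\tilde\sigma(Ru)=\sigma(u)\circ\iota,\quad u\in\cH .
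\]
\end{lemma}

\begin{proof}
Since $\tilde F-F\in\cB_0$ has degree $-2$ and weight at least $4$, the map $\iota$ preserves the degree and $\iota-\mathrm{id}$ raises the weight. So $\iota$ is invertible.

Consider the linearization of Equation~\eqref{eq:flow},
\[
\frac{dg}{d\epsilon}=\Lambda g,\qquad \Lambda=\sum_a\frac{\d Q_r}{\d f_a}(q,DF_\epsilon)\,D_a+\frac\gamma2\sum_{a,b}\frac{\d^2Q_r}{\d f_a\d f_b}D_aD_b .
\]
It is solved by $\sigma(u)F_\epsilon$, because $\sigma(u)$ kills $t$ and commutes with all $D_a$. Now put $y=e^{\epsilon r}u$ and $g=\sum(y^aD_aF_\epsilon+y_aq^a)$. Evaluating all functions of $f$ at $f=DF_\epsilon$, we have
\[
\frac{dg}{d\epsilon}=\langle ry\rangle+\sum_ay^a\frac{\d Q_r}{\d q^a}+\Lambda\sum_ay^aD_aF_\epsilon=\Lambda g
\]
by Equation~\eqref{eq:Q}. The two solutions agree at $\epsilon=0$, hence
\begin{equation}\label{eq:heis}
\sigma(u)\tilde F=\sum_a\bigl((Ru)^a\tilde f_a+(Ru)_aq^a\bigr).
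\end{equation}

It follows that in the coordinates $(t,\tilde F,\tilde f,\tilde w)$ we have
\[
D_c-\sigma(R^{-1}\se_c)=\frac{\d}{\d t^c},\qquad \sigma(R^{-1}\se^c)=\frac{\d}{\d\tilde f_c}+q^c\frac{\d}{\d\tilde F}.
\]
The common kernel of these derivations is $\iota(\cA)$. By Equation~\eqref{eq:heis} they all kill $D_aD_b\tilde F$, so this element lies in $\iota(\cA)$. Applying $\ev$ and Lemma~\ref{lem:coord} for $R.c$, we find that it is $\iota(\tilde\Omega_{ab})$. This gives the first identity of the lemma. The second one now has to be checked only on $F$, where it is Equation~\eqref{eq:heis}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:def}}
Identify the two tau-covers by means of $\iota$. By Lemma~\ref{lem:iso}, they have the same $\d$, the same degree, the same $D_a$, and the same space of derivations $\sigma(u)$. By Lemma~\ref{lem:pairing}, the brackets of $c$ and of $R.c$ therefore correspond to the same pairings $\Pi$. The matrix of $\Pi$ is $\Pi(w,w)=P$ for the first theory and $\Pi(\tilde w,\tilde w)=\tilde P$ for the second. This proves the first two claims.

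Substituting $\sigma(u)=\tilde\sigma(Ru)$ in Equation~\eqref{eq:type} amounts to applying $R\otimes R$ to the tensor of $\ell$. Since $R$ is symplectic, the result is the tensor of $R\ell R^{-1}$. The last claims follow from Theorem~\ref{thm:type}, as $R$ commutes with~$z^{-1}$.\qed

\subsection{The infinitesimal formula}
Put $\dot w_\alpha=\d D_{\alpha,0}(dF_\epsilon/d\epsilon)|_{\epsilon=0}$. To first order in $r$, Equation~\eqref{eq:def} reads
\[
\dot P=\sL(\dot w)\,P+P\,\sL(\dot w)^*-\sum_{\alpha,k}\d^k(\dot w_\alpha)\frac{\d P}{\d w_{\alpha,k}} .
\]
For $P=A$ and $\gamma=\hbar$ these are the ``external'' and ``extra'' terms of~\cite[Section~4]{BPS2}, which are expanded there into the twelve lines of the deformation formula.

\section{Brackets and constraints}

Let $\fp\subset\fsp$ be the space of types of the brackets of a theory, and let
\[
\fs=\{\ell\in\fsp:\ \ev Q_\ell\in\ev\cA\}.
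\]
Let $\hat\ell$ be the normally ordered quantization of $Q_\ell$, and let $Z=e^{\cF/\hbar}$. Then $\hbar\,\hat\ell Z/Z$ differs from $\ev Q_\ell$ by a combination of the $\hbar\ev\Omega_{ab}$. So $\ell\in\fs$ means that $\hbar\,\hat\ell Z/Z$ is a differential polynomial. By Equation~\eqref{eq:string} and the string equation, $z^{-1}\in\fs$. We write $\ell'=[z^{-1},\ell]$ and $P'=\sum_\alpha\un^\alpha\,\d P/\d w_{\alpha}$.

\begin{theorem}\label{thm:noether}
The following holds for every theory.
\begin{enumerate}
\item We have $\fp\subseteq\fs$. More precisely, if $P$ has type $\ell$, then
\[
\ev Q_\ell=\tfrac12\ev\res\bigl(\d^{-2}\circ P_{\un\un}\circ\d^{-2}\bigr)+\mathrm{const}\cdot\hbar .
\]
\item We have $[\fp,\fs]\subseteq\fp$, and in particular $[z^{-1},\fs]\subseteq\fp$. If $P$ has type $\ell$, then $P'$ is a bracket of type $\ell'$.
\item Consider the condition
\begin{equation}\tag{V}\label{eq:V}
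m''=z^{-1}\quad\text{for some }m\in\fs .
\end{equation}
It is preserved by the Givental group, and it implies that $\fp=[z^{-1},\fs]$.
\end{enumerate}
\end{theorem}

So, under condition~\eqref{eq:V}, the local brackets are in bijection with the operators in $[z^{-1},\fs]$ that preserve $\cH_-$.

Let us explain this condition. For a homogeneous theory, the Virasoro operator $L_0$ is the quantization of an operator $\ell_0=z\d_z+\frac12+\mu+\mathcal Uz^{-1}$ with $\mu,\mathcal U\in\mathrm{End}(V)$, and $L_1$ is the quantization of $\ell_0z\ell_0$, see~\cite{Giv}. We have $\ell_0'=z^{-1}$ and $(\ell_0z\ell_0)'=2\ell_0$. Hence \eqref{eq:V} holds on the whole Givental orbit of any theory that satisfies the constraint $L_1$ up to a differential polynomial.

\subsection{From brackets to constraints}
We prove part~(1). Put $M=\Pi_--T_\ell$. It vanishes on $\cB_0\times\cB_0$ and satisfies Equations~\eqref{eq:M1} and~\eqref{eq:M2} on all of $\cB\times\cB$. Since $D_aF\in\cB_0$, we have
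\[
M(g,F)=\xi(g)\,\d^{-1},\qquad g\in\cB_0,
\]
where $\xi$ is a derivation of $\cB_0$ of degree $0$ that commutes with all $D_a$.

The derivation $\ev\circ\xi$ extends from $\cA$ to $\hA$. Its value on $\tau^a$ is killed by all $\d_b$, so it lies in $\C[[\hbar]]$. This value has odd degree, so it is zero. Hence $\ev\circ\xi$ vanishes on $\cA$. Then $\d_b\ev\xi(f_a)=\ev\xi(\Omega_{ab})=0$, and the same parity argument gives $\ev\xi(f_a)=0$. By Equation~\eqref{eq:M2},
\[
D_a\res M(F,F)=\res M(f_a,F)+\res M(F,f_a)=2\xi(f_a).
\]
So $\ev\res M(F,F)$ does not depend on $t$. It has degree $-2$, hence it is a multiple of $\hbar$. It remains to note that $\Pi(F,F)=\d^{-2}P_{\un\un}\d^{-2}$ and $\res T_\ell(F,F)=2Q_\ell$.\qed

\medskip
For example, the second KdV operator $w\d+\frac12\d(w)+\frac\hbar8\d^3$ has type $z\d_z+\frac12$. The residue term in part~(1) is $\hbar/16$, which is the constant in the constraint $L_0$.

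\subsection{From constraints to brackets}

\begin{lemma}\label{lem:sym}
Let $m\in\fs$ and $\ev Q_m=\ev\kappa$, $\kappa\in\cA$. There is a derivation $S_m$ of $\cB$ of degree $0$ that kills $t$, commutes with all $D_a$, and satisfies $S_mF=Q_m-\kappa$. We have $[\sigma(u),S_m]=\sigma(mu)$ for all $u\in\cH$.
\end{lemma}

\begin{proof}
The element $E=Q_m-\kappa$ has degree $-2$, and $\ev E=0$. Define $S_m$ on the generators by
\[
S_mt^a=0,\quad S_mF=E,\quad S_mf_a=D_aE,\quad S_mw_{\alpha,k}=\d^{k+1}D_{\alpha,0}E.
\]
It commutes with the $D_a$ provided that $S_m\Omega_{ab}=D_aD_bE$.

Put $W=\sum_c(\d Q_m/\d f_c)X_c$. The coefficients of $W$ are linear in $q$ and $f$, so each $D_a$ maps them to $\cA$. Therefore, modulo the subspace $\cA$,
\[
D_aD_bE\equiv W\Omega_{ab},\qquad S_mw_{\alpha,k}\equiv Ww_{\alpha,k}.
\]
Hence $S_m\Omega_{ab}-D_aD_bE$ lies in $\cA$. Its evaluation vanishes because $\ev E=0$, so it is zero by Lemma~\ref{lem:coord}.

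The commutation relation has to be checked only on $F$. There we have
\[
[\sigma(u),S_m]F=\sum_a\bigl(u^a(X_a-D_a)E+u_aY^aE\bigr)=\langle mu\rangle
\]
by Equation~\eqref{eq:Q}.
\end{proof}

We prove part~(2). Let $\Pi$ be the pairing of a bracket of type $\ell$, and let $m\in\fs$. By Lemma~\ref{lem:sym}, the pairing $\cL_{S_m}\Pi$ has degree $1$ and is killed by all $\cL_{D_a}$ and $\cL_{\sigma(u)}$. By Lemma~\ref{lem:pairing} it comes from a bracket. As $S_m$ preserves $\cB_0$, its negative part on $\cB_0\times\cB_0$ is the Lie derivative of $T_\ell$. This derivative acts on the tensor of $\ell$ by $-(m\otimes1+1\otimes m)$, so the new bracket has type $[\ell,m]$. Taking $P=A$ we get $[z^{-1},\fs]\subseteq\fp$.

For $m=z^{-1}$, Equation~\eqref{eq:string} shows that on $\cA$
\[
S_m=-\sum_\alpha\un^\alpha\frac{\d}{\d w_\alpha}-\sum_{\alpha,p}q^{\alpha,p+1}X_{\alpha,p}.
\]
The coefficients $q^{\alpha,p+1}$ are killed by $\d$ and $\sL$, so the second sum preserves $P$ by Equation~\eqref{eq:inv}. Hence $-P'$ is the bracket of type $[\ell,z^{-1}]$.\qed

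\subsection{The classification}
We prove part~(3), using the following lemma.

\begin{lemma}\label{lem:prim}
Suppose that $P_1'=A$ for some bracket $P_1$. Then every bracket $P$ is equal to $K'$ for some bracket $K$.
\end{lemma}

\begin{proof}
The term of lowest weight in $A$ is $\d$, so $A$ is invertible. By part~(2), $A'=0$. The operator $\mathcal R=P_1A^{-1}$ has degree $0$ and coefficients in $\cA$, and it satisfies
\begin{equation}\label{eq:R}
X_a(\mathcal R)=[\sL(X_aw),\mathcal R],\qquad \mathcal R'=1 .
\end{equation}
It is a constant matrix $C$ plus terms of positive weight. If $\chi$ is the characteristic polynomial of $C$, then $\chi(\mathcal R)$ has positive weight. So we can substitute $\mathcal R$ into any element of the $\chi$-adic completion $\prod_i\C[[\lambda-\lambda_i]]$ of $\C[\lambda]$, where $\lambda_i$ are the distinct eigenvalues of $C$.

Let $\mathcal N$ be the value of the element $(\lambda-\lambda_i)_i$. It also satisfies Equation~\eqref{eq:R}, and $\mathcal N^N$ has positive weight. All derivatives $P^{(k)}$ are brackets, so they have weight at least $-1$. Hence the series
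\[
K_0=\sum_{k\geq0}\frac{(-1)^k}{(k+1)!}\,\mathcal N^{k+1}P^{(k)}
\]
converges. It has degree $1$, it satisfies Equation~\eqref{eq:inv}, and $K_0'=P$. We take $K=\frac12(K_0-K_0^*)$.
\end{proof}

Assume~\eqref{eq:V}. By part~(2) there is a bracket $P_1$ of type $m'$, and $P_1'=A$. Lemma~\ref{lem:prim} and parts~(1) and~(2) give
\[
\fp\subseteq[z^{-1},\fp]\subseteq[z^{-1},\fs]\subseteq\fp .
\]
Conversely, if $z^{-1}\in[z^{-1},\fp]$, then Lemma~\ref{lem:prim} applied to $P=P_1$ gives an $m\in\fp\subseteq\fs$ with $m''=z^{-1}$. So \eqref{eq:V} is equivalent to $z^{-1}\in[z^{-1},\fp]$. By Theorem~\ref{thm:def} this is preserved by the Givental group.\qed

\section{Examples}

\subsection{Frobenius algebras}
Let $V$ be any commutative Frobenius algebra, with counit $\theta$, and let $\Delta\in V$. The classes
\[
\omega^\Delta_{g,n}(v_1,\dots,v_n)=\theta(v_1\cdots v_n\Delta^g)
\]
form a theory, which is a CohFT for $\Delta=\sum e_\alpha^2$. Its potential is $\theta\bigl(\cF^{WK}(t_0,t_1,\dots;\hbar\Delta)\bigr)$, where $\cF^{WK}$ is the Witten-Kontsevich potential and $t_p\in V$. Its hierarchy is the $V$-valued KdV hierarchy with $\hbar$ replaced by $\hbar\Delta$. We put $\sD=z^2\d_z+\frac32z$, so that $[z^{-1},\sD]=1$.

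\begin{theorem}\label{thm:frob}
Every theory $R.\omega^\Delta$ satisfies condition~\eqref{eq:V}. If $\Delta$ is invertible, then for this theory
\[
\fp=\{R\,\phi(\sD)z^{-1}R^{-1}:\ \phi\in V[[\lambda]]\}.
\]
If $\Delta$ is not invertible, then the local brackets of $\omega^\Delta$ form an infinite-dimensional space.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:def} and~\ref{thm:noether} we may assume that $R=1$. The Virasoro constraints for $\cF^{WK}$ are the quantizations of $\sD^kz^{-1}$, $k\geq0$, see~\cite{Giv}. Substitute $V$-valued arguments in them, multiply by $v\in V$, and apply $\theta$. This shows that $\phi(\sD)z^{-1}\in\fs$ for all $\phi\in V[[\lambda]]$. Since $(\phi(\sD)z^{-1})'=\frac{d\phi}{d\lambda}(\sD)z^{-1}$, condition~\eqref{eq:V} holds, and all these operators lie in $\fp$.

The flows are homogeneous for the weight. So each bracket is a sum of homogeneous brackets, and the bracket of type $v\sD^kz^{-1}$ has weight $k-1$. For invertible $\Delta$ it remains to show that the brackets of weight $k-1$ form a space of dimension at most $N$.

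Let $P\neq0$ be such a bracket, and let $P_{(n)}=U\d^j+\cdots$, $U\neq0$, be its part of the lowest polynomial degree $n$ in the $w_{\alpha,i}$. Equation~\eqref{eq:inv} for the flow $\Delta^{-1}w\,\d w+\frac\hbar{12}\d^3w$ shows that $[\d^3,P_{(n)}]$ has order at most~$j$. The coefficient of $\d^{j+2}$ gives $\d U=0$, so $n=0$. Hence $P$ is determined by $P_{(0)}=C\hbar^k\d^{2k+1}$, where $C\in\mathrm{End}(V)$. Equation~\eqref{eq:inv} for the flows $v\,\d w$ shows that $C$ commutes with all multiplications. So $C$ is the multiplication by an element of $V$.

If $\Delta$ is not invertible, choose $v\neq0$ with $v\Delta=0$. For any $\psi\in\C[[w]]$, the operator $\psi(w)\d+\frac12\d(\psi(w))$ is preserved by the dispersionless KdV flows. Multiplication by $v$ kills all dispersive terms in Equation~\eqref{eq:inv}. So $v\bigl(\psi(w)\d+\frac12\d(\psi(w))\bigr)$ is a local bracket.
\end{proof}

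\subsection{The second bracket}
The principal hierarchy of a homogeneous theory has a second Poisson operator $P_2^{[0]}$, defined by the intersection form. It satisfies $(P_2^{[0]})'=\d$, see~\cite{DZ}.

\begin{theorem}\label{thm:counter}
There is a homogeneous partial CohFT of rank $4$ that has no local bracket $P$ with $P'=A$. Its second Dubrovin-Zhang bracket $LP_2^{[0]}L^*$ is not polynomial, and $\fp\neq\fs$.
\end{theorem}

\begin{proof}
Let $V=\C[y_1,y_2]/(y_1^2,y_2^2)$, let $\theta$ be the coefficient of $y_1y_2$, and let $\Delta=\un$. We apply $R=1+y_1z^3$ to $\omega^\Delta$, with $\gamma=0$. Since $y_1^2=0$, the resulting theory is
\[
c_{g,n}(v_1,\dots,v_n)=\theta(v_1\cdots v_n)+\theta(y_1v_1\cdots v_n)\,\beta_{g,n}
\]
for some classes $\beta_{g,n}\in H^6(\overline{\mathcal M}_{g,n})$. Grade $V$ by the derivation $\mu$ with $\mu y_1=-3y_1$ and $\mu y_2=3y_2$. Then the complex degree of $c_{g,n}(v_1,\dots,v_n)$ is the sum of the degrees of the $v_i$. So $c$ is homogeneous of conformal dimension $0$.

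By Theorem~\ref{thm:frob}, a bracket with $P'=A$ corresponds to $\phi=\lambda+v$ for some $v\in V$. Its type is
\[
R\bigl(z\d_z+\tfrac12+vz^{-1}\bigr)R^{-1}=z\d_z+\tfrac12+vz^{-1}-3y_1z^3 .
\]
This operator does not preserve $\cH_-$, so the bracket is not local.

If $P=LP_2^{[0]}L^*$ were polynomial, it would be a local bracket. Then $P'-A$ would be a local bracket with zero dispersionless limit, hence zero by Corollary~\ref{cor:local}. This is impossible.

Finally, homogeneity and the dilaton equation give $\ell_0=z\d_z+\frac12+\mu\in\fs$. A bracket of type $\ell_0$ would be local and satisfy $P'=A$. Hence $\ell_0\notin\fp$.
\end{proof}

The double ramification hierarchy of a partial CohFT is Miura equivalent to its Dubrovin-Zhang hierarchy~\cite{BS,BSS}. So the conjecture of~\cite{BRS}, which holds for the partial theories of~\cite{CMS}, does not extend to all homogeneous partial CohFTs. In contrast with the first bracket, the polynomiality of the second one cannot be deduced in general without the gluing axiom at a non-separating node.

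\end{document}
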